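\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GSp}{GSp}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\tint}{{\textstyle\int}}

\begin{document}

\title{Engel maps on simple modular Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over any field of characteristic $p\geq17$, the $j$-th Engel map is surjective on the simple Hamiltonian Lie algebra of dimension $p^{2}-2$ if and only if $j<p$. Hence the Lie algebra analogue of Shalev's conjecture on Engel words, known for split algebras of classical type over large fields, is false in general. We also give counterexamples in every characteristic $p>3$.

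Gordeev, Kunyavski\u{\i} and Plotkin have asked for the bracket width of the simple Lie algebras of Cartan type. For the Witt algebras $W(m;\underline{n})$ over infinite or sufficiently large finite fields of characteristic $p>3$, we show that the width is one, and that all Engel maps are surjective.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a Lie algebra over a field $k$. For $j\geq1$, the $j$-th \emph{Engel map} on $L$ is
\[
E_{j}:L\times L\longrightarrow L,\qquad E_{j}(X,Y)=(\ad Y)^{j}X.
\]
Thus $E_{1}$ is surjective precisely when every element is a bracket, and if $E_{j}$ is surjective, then so is $E_{i}$ for every $i\leq j$. In the setting of groups, Liebeck, O'Brien, Shalev and Tiep \cite{LOST} proved Ore's conjecture that every element of a finite non-abelian simple group is a commutator. Shalev \cite{Shalev} has conjectured that all Engel words are surjective on these groups; see \cite{BGG} for $\mathrm{PSL}_{2}(q)$, and \cite{ET} for the compact groups $\mathrm{SU}(n)$. For Lie algebras, a theorem of Brown \cite{Brown} says that $E_{1}$ is surjective on every split simple algebra of classical type (this includes the exceptional root systems), provided $k$ is not too small. Bandman, Gordeev, Kunyavski\u{\i} and Plotkin \cite[Section~4]{BGKP} extended this to all $E_{j}$. Engel maps on $\mathfrak{sl}_{n}$ over certain rings have recently been studied by Roy and Singh \cite{RS}.

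Over an algebraically closed field of characteristic $p>3$, the remaining finite-dimensional simple Lie algebras are those of Cartan type (Witt, special, Hamiltonian and contact) and, for $p=5$, the Melikian algebras \cite{PS}. Much less is known about these. Bergman and Nahlus \cite[Theorem~26]{BN} showed that over an infinite field every element is a sum of two brackets, and Gordeev, Kunyavski\u{\i} and Plotkin \cite[Section~6]{GKP} asked for the exact number of brackets needed in Cartan type. To our knowledge, it has also been open whether the theorem of \cite{BGKP} extends to all finite-dimensional simple Lie algebras over large finite or algebraically closed fields, that is, whether the Lie algebra analogue of Shalev's conjecture holds.

Our main result is that it does not. Let $H=H(2;\underline{1})^{(2)}$ be the simple Hamiltonian algebra of dimension $p^{2}-2$ over any field of characteristic $p\geq17$. We prove that $E_{j}$ is surjective on $H$ if and only if $j<p$ (Theorem~\ref{thm:main}). In particular, there is a simple Lie algebra of dimension $287$ over $\mathbb{F}_{17}$ in which every element is a bracket, but on which no $E_{j}$ with $j\geq17$ is surjective. The elements of $H$ are represented by truncated polynomials in $x$ and $y$, and an element which is not a value of $E_{p}$ is
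\begin{equation}\label{eq:example}
f=x^{2}y^{p-1}+x^{p-1}y^{4}+\sum_{i=0}^{p-7}x^{p-1-i}y^{6+i}.
\end{equation}
To see this, we first show that a relation $f=(\ad g)^{p}X$ makes $f$ orthogonal to all powers of $g$ under the invariant bilinear form (Section~\ref{sec:criterion}). The three homogeneous parts of $f$ are chosen so that these orthogonality relations, taken in a suitable order, force the linear and quadratic terms of $g$ to vanish (Section~\ref{sec:lambda}). What remains is settled by comparing degrees. The same argument applies to Hamiltonian algebras in more variables when $p$ is large, and a dimension count gives counterexamples in every characteristic $p>3$ (Proposition~\ref{prop:allp}).

The Witt algebras behave differently. In Section~\ref{sec:Witt} we prove that all Engel maps are surjective on $W(m;\underline{n})$ when $k$ is not too small, which answers the question of \cite{GKP} for this series. Both surjectivity proofs describe the image of a power of $\ad Y$ by linear conditions, and then let $Y$ vary in a family for which these conditions become linear in the parameters. This technique is used for commutators of matrices over principal ideal rings by Stasinski \cite{Stasinski}, building on a criterion of Laffey and Reams \cite{LR}. We do not determine the bracket width of the special and contact algebras, or of the Hamiltonian algebras other than $H$.

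The following conventions apply throughout. The field $k$ has characteristic $p\geq5$. The \emph{order} of a non-zero element of a graded space is the smallest degree in which it has a non-zero component, and this component is its \emph{leading form}. Our reference for Lie algebras of Cartan type is \cite{Strade}.

\section{\label{sec:criterion}A criterion for the Hamiltonian algebras}

Let $m\geq1$, and let $P$ be the quotient of $k[x_{1},\dots,x_{m},y_{1},\dots,y_{m}]$ by the $p$-th powers of the variables. This is a graded local algebra with maximal ideal $\mfm$ and top degree $T=2m(p-1)$. It carries the Poisson bracket
\[
\{f,g\}=\sum_{i=1}^{m}\Big(\frac{\partial f}{\partial x_{i}}\frac{\partial g}{\partial y_{i}}-\frac{\partial f}{\partial y_{i}}\frac{\partial g}{\partial x_{i}}\Big),
\]
and $\ad g=\{g,\cdot\}$ is a derivation of $P$ for each $g\in P$.

For $f\in P$, let $\tint f$ be the coefficient of $\prod_{i}x_{i}^{p-1}y_{i}^{p-1}$ in $f$, and let $P^{0}$ be the kernel of $\tint$. The form $(f,\varphi)\mapsto\tint f\varphi$ is non-degenerate, and pairs the homogeneous component $P_{d}$ with $P_{T-d}$. Every bracket is a sum of partial derivatives and every partial derivative is a bracket, so $P^{0}$ is the span of all brackets. Since $\ad g$ is a derivation, it follows that
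\begin{equation}\label{eq:parts}
\tint\{g,\varphi\}\psi=-\tint\varphi\{g,\psi\},\qquad\text{for }g,\varphi,\psi\in P.
\end{equation}
The Lie algebra
\[
H_{m}=P^{0}/k
\]
is the simple Hamiltonian algebra $H(2m;\underline{1})^{(2)}$, of dimension $p^{2m}-2$. We write $\bar{f}$ for the image in $H_{m}$ of $f\in P^{0}$. Each element of $H_{m}$ has a unique representative in $P^{0}\cap\mfm$.

An equation in $H_{m}$ lifts to $P$ only up to a constant. This constant will be essential in Section~\ref{sec:two}. The next result shows that for long Engel maps and elements of high order it has to be zero.

\begin{lem}\label{lem:criterion}
Let $f,g,X\in P^{0}\cap\mfm$, and assume that $\tint f\varphi=0$ for all $\varphi\in\mfm^{p-1}$. If $\bar{f}=E_{j}(\bar{X},\bar{g})$ for some $j\geq p^{2m-1}$, then $f=(\ad g)^{j}X$ in $P$, and
\[
\tint fg^{a}=0,\qquad\text{for all }a\geq1.
\]
\end{lem}

\begin{proof}
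Put $t=\ad g$, so that $t^{j}X=f+c$ for some $c\in k$. We show that $c=0$. If $g\in\mfm^{2}$, this is clear because $tP\subseteq\mfm$.

Suppose that $g\notin\mfm^{2}$. Then $g$ belongs to a set of $2m$ generators of $P$ whose $p$-th powers are zero, so the ideal $M=g^{p-1}P$ has dimension $p^{2m-1}$. It is stable under $t$, and $\tint$ does not vanish on it, by non-degeneracy. As $j\geq\dim M$, Fitting's lemma gives
\[
M=(M\cap\ker t^{j})\oplus t^{j}M.
\]
The second summand lies in $P^{0}$, so there is a $\varphi\in M$ with $t^{j}\varphi=0$ and $\tint\varphi\neq0$. Using \eqref{eq:parts} and $M\subseteq\mfm^{p-1}$, we obtain
\[
0=\tint(t^{j}X)\varphi=\tint f\varphi+c\tint\varphi=c\tint\varphi.
\]
Hence $c=0$. The last assertion follows from \eqref{eq:parts}, since $t(g^{a})=0$.
\end{proof}

\section{\label{sec:lambda}The element $f_{\lambda}$}

Put $R=m(2m+1)$, and assume in this section that $p>6R-3$. For $m=1$ this means that $p\geq17$. Let $v_{1},\dots,v_{R}\in\mathbb{F}_{p}^{2m}$ be the standard basis vectors, in their usual order, followed by the sums of two distinct standard basis vectors. A linear or quadratic form which vanishes at all the $v_{\nu}$ is zero. The integers
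\[
d_{\nu}=p-1-2\nu,\qquad\nu=1,\dots,R,
\]
are even, positive and decreasing, and our assumption on $p$ says that
\begin{equation}\label{eq:ratio}
3d_{R}>2d_{1}.
\end{equation}
For each $\nu$, the substitution $\varphi\mapsto\varphi(sv_{\nu})$ is an algebra homomorphism $P\rightarrow k[s]/(s^{p})$. Define a linear functional on $P$ by
\[
\lambda(\varphi)=\sum_{\nu=1}^{R}\big(\text{coefficient of }s^{d_{\nu}}\text{ in }\varphi(sv_{\nu})\big),
\]
and let $f_{\lambda}\in P$ be the element such that $\tint f_{\lambda}\varphi=\lambda(\varphi)$ for all $\varphi\in P$. It has coefficients in $\mathbb{F}_{p}$, and it lies in $P^{0}$ because $\lambda(1)=0$. Since $\lambda$ vanishes on $\mfm^{p-2}$ but not on $P_{p-3}$, the order of $f_{\lambda}$ is
\begin{equation}\label{eq:order}
T-(p-3)=(2m-1)(p-1)+2.
\end{equation}
For $m=1$, the element $f_{\lambda}$ is the one displayed in \eqref{eq:example}.

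\begin{lem}\label{lem:forcing}
If $g\in P$ has order $1$ or $2$, then $\lambda(g^{a})\neq0$ for some $a\geq1$.
\end{lem}

\begin{proof}
Let $e$ be the order of $g$ and $G$ its leading form. Let $\nu$ be the smallest index with $G(v_{\nu})\neq0$, and put $a=d_{\nu}/e$, which is a positive integer. We compute the contribution of each $v_{\mu}$ to $\lambda(g^{a})$.

If $\mu<\nu$, then $G(v_{\mu})=0$, so $g(sv_{\mu})^{a}$ is divisible by $s^{(e+1)a}$. By \eqref{eq:ratio},
\[
(e+1)a\geq\tfrac{3}{2}d_{\nu}\geq\tfrac{3}{2}d_{R}>d_{1}\geq d_{\mu},
\]
so the contribution is zero. If $\mu>\nu$, then $g(sv_{\mu})^{a}$ is divisible by $s^{ea}$, and $ea=d_{\nu}>d_{\mu}$, so the contribution is again zero. Thus $\lambda(g^{a})=G(v_{\nu})^{a}\neq0$.
\end{proof}

\section{\label{sec:two}The case of two variables}

In this section $m=1$, so that $P=k[x,y]/(x^{p},y^{p})$. We prove that $E_{p-1}$ is surjective on $H_{1}$, and we record a fact about cubic forms which is needed for $E_{p}$.

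Call $u,v\in\mfm$ \emph{symplectic coordinates} if $\{u,v\}=1$. The monomials $u^{a}v^{b}$, $0\leq a,b\leq p-1$, then form a basis of $P$, and the bracket is given by the usual formula in $u$ and $v$. Since $P^{0}$ is spanned by brackets, it is the span of the monomials other than $u^{p-1}v^{p-1}$.

\begin{lem}\label{lem:normalform}
Let $f\in P$ have order $N$, where $1\leq N\leq2p-4$, and put $r=\max(0,N-p+1)$. Then there are symplectic coordinates $u,v$ such that
\[
f=\sum_{i=0}^{p-1}f_{i}(u)v^{i},
\]
where $u^{r}$ divides every $f_{i}(u)$, and $f_{p-1}(u)$ has order exactly $r$.
\end{lem}

\begin{proof}
The divisibility holds in any symplectic coordinates, because $f\in\mfm^{N}$. We therefore only need to make the coefficient of $u^{r}v^{p-1}$ non-zero. Let $G$ be the leading form of $f$. Note that a non-zero binary form of degree at most $p-1$ does not vanish on all of $k^{2}$, as $|k|\geq p$.

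Suppose that $N\geq p-1$, and put $d=2p-2-N=p-1-r$. Then
\[
(\alpha,\beta)\longmapsto\tint(\alpha x+\beta y)^{d}G
\]
is a binary form of degree $d\leq p-1$, and it is non-zero because $P_{d}$ is dual to $P_{N}$. Hence there is a linear form $u$ with $\tint u^{d}G\neq0$. For any linear form $v$ with $\{u,v\}=1$, this says that $u^{r}v^{p-1}$ occurs in $f$.

Suppose next that $N\leq p-2$, so $r=0$. Since $1\leq N<p$, some partial derivative of $G$ is non-zero, so the differential of $G$ is non-zero at some point $w\in k^{2}\setminus\{0\}$. Choose $w'\in k^{2}$, linearly independent of $w$, on which this differential does not vanish. After rescaling $w'$, the basis $u_{0},v$ dual to $w',w$ consists of symplectic coordinates, and $u_{0}v^{N-1}$ occurs in $f$ with a coefficient $\kappa\neq0$. Put $e=p-N\geq2$ and $u=u_{0}-\alpha v^{e}$, for $\alpha\in k$. Then $u,v$ are symplectic coordinates. Modulo $u$ we have $u_{0}^{a}v^{b}\equiv\alpha^{a}v^{ae+b}$. If $a\geq1$ and $a+b\geq N$, then $ae+b\geq p-1$, with equality only for $(a,b)=(1,N-1)$. Thus the coefficient of $v^{p-1}$ in $f$, in the coordinates $u,v$, is $\kappa_{0}+\alpha\kappa$, where $\kappa_{0}$ does not depend on $\alpha$. This is non-zero for a suitable $\alpha$.
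\end{proof}

\begin{prop}\label{prop:short}
For every field $k$ of characteristic $p\geq5$, the map $E_{p-1}$ is surjective on $H_{1}$.
\end{prop}

\begin{proof}
Let $f\in P^{0}\cap\mfm$ be non-zero, of order $N$, so that $1\leq N\leq2p-3$. If $N=2p-3$, then $f$ lies in the span of $x^{p-2}y^{p-1}$ and $x^{p-1}y^{p-2}$. These are eigenvectors of $\ad(xy)$ with eigenvalues $1$ and $-1$, so $f=(\ad xy)^{p-1}f$.

Assume now that $N\leq2p-4$, and take $r,u,v$ as in Lemma~\ref{lem:normalform}; thus $r\leq p-3$. We work with the representative
\[
F=1+f=\sum_{i=0}^{p-1}F_{i}(u)v^{i}
\]
of $\bar{f}$, for which $F_{0}$ is a unit in $k[u]$. Since $F\in P^{0}$, the polynomial $F_{p-1}$ has no term of degree $p-1$, so it has an antiderivative without constant term. Dividing this by $F_{0}$, we obtain a $b\in k[u]$ of order $r+1$ such that
\begin{equation}\label{eq:ode}
(F_{0}b)'=F_{p-1}.
\end{equation}
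Put
\[
g=u+b(u)v^{p-1},\qquad B=k[g],\qquad t=\ad g,\qquad w=b'(g).
\]
The elements $g,v$ generate $P$, so $P$ is a free $B$-module with basis $1,v,\dots,v^{p-1}$. The map $t$ is $B$-linear, and $w$ is $g^{r}$ times a unit of $B$. For any polynomial $\phi$ we have
\begin{equation}\label{eq:taylor}
\phi(g)=\phi(u)+\phi'(u)b(u)v^{p-1},
\end{equation}
and in particular $\phi(g)v^{i}=\phi(u)v^{i}$ for $i\geq1$. Hence $t(v)=1+wv^{p-1}$, and $t(v^{i})=iv^{i-1}$ for $i\geq2$. Since $(p-1)!=-1$ in $k$, it follows that
\[
t^{p-1}(v^{p-1})=-(1+wv^{p-1}),\qquad t^{p-1}(v^{i})=-wv^{i}\quad\text{for }1\leq i\leq p-2.
\]
On the other hand, \eqref{eq:ode} says that $F_{p-1}-F_{0}'b=F_{0}b'$, so \eqref{eq:taylor} gives
\[
F=F_{0}(g)(1+wv^{p-1})+\sum_{i=1}^{p-2}F_{i}(g)v^{i}.
\]
For $1\leq i\leq p-2$, the element $F_{i}(g)$ is divisible in $B$ by $g^{r}$, hence by $w$. We conclude that $F=t^{p-1}X$ for some $X\in P$.

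It remains to move $g$ and $X$ into $P^{0}$. Let $d=p-1-r$, so that $2\leq d\leq p-1$. By \eqref{eq:taylor},
\[
g^{d}=u^{d}+d\,u^{d-1}b(u)v^{p-1},
\]
and $u^{d-1}b(u)$ has order $p-1$. Thus $g^{d}\notin P^{0}$, and there is a $\beta\in k$ such that $g_{1}=g+\beta g^{d}\in P^{0}$. We have $\ad g_{1}=\varepsilon t$, where $\varepsilon=1+\beta d\,g^{d-1}$ is a unit of $B$. Similarly, there is a $\beta'\in k$ such that $X_{1}=\varepsilon^{1-p}X+\beta'g^{d}\in P^{0}$. Since $t$ is $B$-linear and kills $B$,
\[
(\ad g_{1})^{p-1}X_{1}=\varepsilon^{p-1}t^{p-1}X_{1}=F,
\]
so $\bar{f}=E_{p-1}(\bar{X}_{1},\bar{g}_{1})$.
\end{proof}

\begin{lem}\label{lem:cubic}
Let $p\geq11$, let $G$ be a cubic form and let $\ell$ be a linear form in $x,y$. Then $(\ad G)^{p}\ell\neq x^{2}y^{p-1}$ in $P$.
\end{lem}

\begin{proof}
We may take $k$ to be algebraically closed. Consider $t=\{G,\cdot\}$ as a derivation of the polynomial ring $k[x,y]$. If the assertion fails, then
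\begin{equation}\label{eq:cubic}
t^{p}(\ell)=x^{2}y^{p-1}+x^{p}\ell_{1}+y^{p}\ell_{2}
\end{equation}
for some linear forms $\ell_{1},\ell_{2}$. Setting $y=1$ in the right-hand side gives a polynomial $h(x)$ with $h''=2$. Hence $h$ is non-zero and has no root of multiplicity $3$ or more.

If $G$ is zero or has a repeated factor, then it is a scalar multiple of $u^{3}$ or $u^{2}v$, for linear forms $u,v$ with $\{u,v\}=1$. For $u^{3}$ we have $t(u)=t^{2}(v)=0$. For $u^{2}v$ we have $t(u)=-u^{2}$, so $t^{p}(u)=-p!\,u^{p+1}=0$; moreover $t(v)=2uv$ and $t(uv)=u^{2}v$, so $t^{3}(v)=0$. In each case $t^{p}(\ell)=0$, which contradicts $h\neq0$.

Thus $G$ is squarefree, and its partial derivatives $G_{x},G_{y}$ are coprime. The map $t^{p}$ is a derivation which kills $G$, so $t^{p}(x)G_{x}+t^{p}(y)G_{y}=0$. Therefore $t^{p}=at$ for a form $a$ of degree $p-1$, and $a\neq0$ by \eqref{eq:cubic}. As $t$ commutes with $t^{p}$, we have $\{G,a\}=0$. Euler's identity for $G$ and $a$ gives
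\[
0=-y\{G,a\}=G_{x}a+3Ga_{x}.
\]
It follows that $G(x,1)a(x,1)^{3}$ has derivative zero, so the multiplicities of its roots are divisible by $p$. The polynomial $G(x,1)$ has degree at least $2$ and simple roots. If $\mu$ is the multiplicity in $a(x,1)$ of one of these roots, then $p$ divides $1+3\mu$, so $\mu\geq3$. Since $a(x,1)$ divides $h$, this is a contradiction.
\end{proof}

\section{Proof of the Main Theorem}

We return to an arbitrary $m\geq1$, and prove the negative half of the main theorem in this generality.

\begin{thm}\label{thm:negative}
Let $k$ be any field of characteristic $p>6m(2m+1)-3$. If $j\geq p^{2m-1}$, then $\bar{f}_{\lambda}$ is not a value of $E_{j}$ on $H_{m}$.
\end{thm}

\begin{proof}
Suppose that $\bar{f}_{\lambda}=E_{j}(\bar{X},\bar{g})$, with $X,g\in P^{0}\cap\mfm$. Since $\lambda$ vanishes on $\mfm^{p-1}$, Lemma~\ref{lem:criterion} shows that
\begin{equation}\label{eq:exact}
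f_{\lambda}=(\ad g)^{j}X
\end{equation}
and that $\lambda(g^{a})=0$ for all $a\geq1$. By Lemma~\ref{lem:forcing}, we must have $g\in\mfm^{3}$. Hence $\ad g$ maps $\mfm^{i}$ into $\mfm^{i+1}$ for all $i$, and so $f_{\lambda}\in\mfm^{j+1}$. Together with \eqref{eq:order}, this yields
\[
p^{2m-1}\leq j\leq(2m-1)(p-1)+1.
\]
By Bernoulli's inequality, this is only possible if $m=1$ and $j=p$. In that case, let $G$ be the cubic component of $g$ and $\ell$ the linear component of $X$. Comparing terms of degree $p+1$ in \eqref{eq:exact} gives $x^{2}y^{p-1}=(\ad G)^{p}\ell$, which contradicts Lemma~\ref{lem:cubic}.
\end{proof}

\begin{thm}\label{thm:main}
Let $k$ be any field of characteristic $p\geq17$. Then $E_{j}$ is surjective on the simple Lie algebra $H(2;\underline{1})^{(2)}$ over $k$ if and only if $j<p$.
\end{thm}

\begin{proof}
For $j<p$, the image of $E_{j}$ contains that of $E_{p-1}$, so $E_{j}$ is surjective by Proposition~\ref{prop:short}. For $j\geq p$, it is not surjective, by Theorem~\ref{thm:negative} with $m=1$.
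\end{proof}

The construction of $f_{\lambda}$ requires $p$ to be large compared with $m$. To reach small primes we use Demushkin's description of the maximal tori of $H_{m}$, in the following form (see \cite[Theorems~7.3.6 and 7.5.8]{Strade}). For $0\leq q\leq m$, put
\[
I_{i}=\begin{cases}
(1+x_{i})y_{i} & \text{for }1\leq i\leq q,\\
x_{i}y_{i} & \text{for }q<i\leq m.
\end{cases}
\]
Let $k$ be algebraically closed, and identify $H_{m}$, via $\ad$, with a restricted subalgebra of $\Der P$. Then every maximal torus of $H_{m}$ is spanned by $\ad\sigma(I_{1}),\dots,\ad\sigma(I_{m})$, for some $q$ and some algebra automorphism $\sigma$ of $P$ which preserves the Poisson bracket up to a non-zero scalar.

\begin{prop}\label{prop:allp}
Let $p\geq5$ and $m\geq16$. If $k$ is infinite, or finite and sufficiently large, then $H_{m}$ contains an element which is not a value of $E_{j}$ for any $j\geq p^{2m}$.
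\end{prop}

\begin{proof}
For each $q$ and each three-element subset $S\subseteq\{1,\dots,m\}$, put
\[
I_{S}=\prod_{i\in S,\ i\leq q}I_{i}^{2}\prod_{i\in S,\ i>q}I_{i}\in P^{0}.
\]
For fixed $q$, the leading forms of the $I_{S}$ are distinct monomials of degree $6$, so they span a subspace $U_{q}\subseteq P_{6}$ of dimension $\binom{m}{3}$. The group $\GSp_{2m}$ acts on $P$ by linear substitutions. The pairs $(\gamma,\eta)\in\GSp_{2m}\times P_{6}^{*}$ with $\eta(\gamma U_{q})=0$ form a variety defined over $\mathbb{F}_{p}$, of dimension
\[
(2m^{2}+m+1)+\dim P_{6}-\tbinom{m}{3}.
\]
For $m\geq16$ this is smaller than $\dim P_{6}$. The projections of these $m+1$ varieties to $P_{6}^{*}$ therefore lie in a hypersurface which depends only on $p$ and $m$. By the assumption on $k$, there is a $k$-rational $\eta$ outside this hypersurface. Let $f\in P_{T-6}$ be such that $\tint f\varphi=\eta(\varphi)$ for all $\varphi\in P_{6}$.

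We show that $\bar{f}$ is not a value of $E_{j}$, even over an algebraic closure of $k$. Suppose that $f+c=t^{j}X$, where $c$ is a scalar and $t=\ad g\in H_{m}$. The semisimple part $t_{s}$ of $t$ lies in a maximal torus of $H_{m}$; let $q$ and $\sigma$ correspond to this torus. Then $t_{s}$ kills each $\sigma(I_{S})$. As $j\geq\dim P$, so does $t^{j}$. Moreover $\sigma(I_{S})\in P^{0}$, because $\sigma$ preserves the span of the brackets. By \eqref{eq:parts},
\[
0=\tint(f+c)\sigma(I_{S})=\tint f\sigma(I_{S}),\qquad\text{for all }S.
\]
The linear part $\gamma$ of $\sigma$ lies in $\GSp_{2m}$, and the components of degree $6$ of the $\sigma(I_{S})$ span $\gamma U_{q}$. Thus $\eta(\gamma U_{q})=0$, contrary to the choice of $\eta$.
\end{proof}

\begin{rem}
If $\ad Y$ is semisimple, then all its positive powers have the same image. Hence the elements in Theorem~\ref{thm:negative} and Proposition~\ref{prop:allp} cannot be written as $[Y,X]$ with $\ad Y$ semisimple. For $m=1$ they are nevertheless brackets, by Proposition~\ref{prop:short}. We do not know whether every element of $H_{m}$ is a bracket when $m\geq2$.
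\end{rem}

\section{\label{sec:Witt}The Witt algebras}

Let $\underline{n}=(n_{1},\dots,n_{m})$ be a tuple of positive integers, and put $\tau_{i}=p^{n_{i}}-1$. The divided power algebra $O=O(m;\underline{n})$ has basis $x^{(a)}$, $0\leq a_{i}\leq\tau_{i}$, with product $x^{(a)}x^{(b)}=\binom{a+b}{a}x^{(a+b)}$. It is local and graded, and we write $O_{\geq d}$ for the sum of its components of degree at least $d$. Let $\partial_{i}$ be the derivation which lowers $a_{i}$ by one. The Witt algebra is the simple Lie algebra
\[
W=W(m;\underline{n})=O\partial_{1}\oplus\dots\oplus O\partial_{m}.
\]
In this section, $T=\tau_{1}+\dots+\tau_{m}$ and $\tint f$ denotes the coefficient of $x^{(\tau)}$ in $f\in O$. We have $\tint\partial_{i}f=0$. Since $\binom{\tau}{a}=\pm1$ in $k$, the form $\tint f\varphi$ is non-degenerate, and the orthogonal complement of $O_{\geq e}$ is $O_{\geq T-e+1}$.

We use differential forms with coefficients in $O$, where $df=\sum_{i}\partial_{i}(f)dx_{i}$, and we put $\dv(\sum_{i}f_{i}\partial_{i})=\sum_{i}\partial_{i}f_{i}$. Orders, homogeneous components and congruences of forms and of elements of $W$ always refer to their coefficients.

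Call $\psi=(\psi_{1},\dots,\psi_{m})\in O^{m}$ \emph{admissible} if $\psi_{i}\equiv x_{i}\bmod O_{\geq2}$ for all $i$. To such a tuple we attach the closed $1$-forms
\[
\alpha_{i}=d\psi_{i}+x_{i}^{(\tau_{i})}dx_{i},\qquad i=1,\dots,m.
\]
The determinant $J=\det(\alpha_{i}(\partial_{l}))$ is a unit, so $W$ has an $O$-basis $D_{1},\dots,D_{m}$ with $\alpha_{i}(D_{l})=\delta_{il}$. Because $\alpha_{i}$ is closed,
\begin{equation}\label{eq:closed}
\alpha_{i}([Y,Z])=Y(\alpha_{i}(Z))-Z(\alpha_{i}(Y)),\qquad\text{for }Y,Z\in W,
\end{equation}
so the $D_{l}$ commute. (Commuting bases of this kind go back to Ree \cite{Ree}.) The coefficients of $JD_{l}$ are, up to alternating signs, those of the closed form $\bigwedge_{i\neq l}\alpha_{i}$, and therefore $\dv(JD_{l})=0$. Consequently, the non-zero functional $\mu(f)=\tint fJ$ satisfies
\begin{equation}\label{eq:mu}
\mu(D_{l}f)=0,\qquad\text{for }f\in O,\ l=1,\dots,m.
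\end{equation}

\begin{lem}\label{lem:Wcriterion}
Assume that $|k|\geq\dim O$, and let $\psi$ be admissible. Then there is a $Y\in W$ such that, for every $j\geq1$,
\[
(\ad Y)^{j}W=\{A\in W\mid\mu(\alpha_{i}(A))=0\text{ for }i=1,\dots,m\}.
\]
\end{lem}

\begin{proof}
We first claim that the $D_{l}$ have no common non-zero kernel vector in $O/k$. Indeed, if $D_{l}f=c_{l}\in k$ for all $l$, then $df=\sum_{l}c_{l}\alpha_{l}$, so
\[
\sum_{l}c_{l}x_{l}^{(\tau_{l})}dx_{l}=d\Big(f-\sum_{l}c_{l}\psi_{l}\Big).
\]
The monomial $x_{l}^{(\tau_{l})}$ does not occur in any element of $\partial_{l}O$, so each $c_{l}$ is zero. Thus $df=0$ and $f\in k$.

Now triangularise the commuting operators $D_{l}$ on $O/k$ over an algebraic closure $\bar{k}$. The eigenvalues of $\sum_{l}c_{l}D_{l}$ are given by fewer than $\dim O$ linear maps $k^{m}\rightarrow\bar{k}$. None of these maps is zero, since otherwise the $D_{l}$ would act nilpotently on a non-zero generalised weight space, and would have a common kernel vector there. A vector space over $k$ is not a union of fewer than $|k|$ proper subspaces. Hence some $Y=\sum_{l}c_{l}D_{l}$, with $c_{l}\in k$, is invertible on $O/k$.

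For every $j\geq1$, the kernel of $Y^{j}$ on $O$ is then $k$, so $Y^{j}O$ is a hyperplane. By \eqref{eq:mu}, it equals $\ker\mu$. Finally, \eqref{eq:closed} gives $\alpha_{i}([Y,Z])=Y(\alpha_{i}(Z))$, so the isomorphism $(\alpha_{1},\dots,\alpha_{m}):W\rightarrow O^{m}$ carries $\ad Y$ to the coordinatewise action of $Y$. The lemma follows.
\end{proof}

Given $A\in W$, we thus have to solve $m$ equations in $\psi$. The next lemma will ensure that their linear parts are independent. For an admissible $\psi$ and $c\in k^{m}$, put
\[
\alpha_{c}=\sum_{i}c_{i}\alpha_{i},\qquad\rho=\sum_{l}D_{l}(\alpha_{l}(A)),\qquad\Theta(c)=d(\alpha_{c}(A))+\rho\,\alpha_{c}.
\]
From $A=\sum_{l}\alpha_{l}(A)D_{l}$ and $\dv(JD_{l})=0$ we get $J\rho=\dv(JA)$, that is,
\begin{equation}\label{eq:rho}
\rho=\dv A+J^{-1}A(J).
\end{equation}

\begin{lem}\label{lem:nondegenerate}
Assume that $|k|>m$, and let $A\in W$ be non-zero of order $N$. Then there is an admissible $\psi$ such that $\Theta(c)\not\equiv0\bmod O_{\geq N+1}$ for every non-zero $c\in k^{m}$.
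\end{lem}

\begin{proof}
Write $A=A_{N}+A_{N+1}+\cdots$ in homogeneous components, and let $V$ be the span of $x_{1},\dots,x_{m}$, viewed as the dual of $k^{m}$. For $Z\in W$ and $\ell\in V$, put
\[
\Delta_{Z}(\ell)=d(Z(\ell))+(\dv Z)\,d\ell,
\]
and let $\Lambda\subseteq V$ be the kernel of $\Delta_{A_{N}}$. We choose $\xi\in V$ and $v\in k^{m}$ with $A_{N}(\xi)\neq0$ and $\xi(v)=1$. If $\Lambda\neq V$, we require in addition that $\xi\notin\Lambda$ and that $\ell(v)=0$ for all $\ell\in\Lambda$; this is possible because $V$ is not a union of two proper subspaces. Whether or not $\Lambda=V$, we then have
\begin{equation}\label{eq:choice}
\ell(v)\,\Delta_{A_{N}}(\xi)=0,\qquad\text{for all }\ell\in\Lambda.
\end{equation}

For $s\in k$, take $\psi_{i}=x_{i}+\frac{1}{2}sv_{i}\xi^{2}$. Let $c\in k^{m}$ and $\ell=\sum_{i}c_{i}x_{i}$. Since $\tau_{i}\geq4$, we have
\[
\alpha_{c}\equiv d\ell+s\ell(v)\xi\,d\xi,\qquad J\equiv1+s\xi\pmod{O_{\geq4}}.
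\]
By \eqref{eq:rho}, $\rho\equiv\dv A+sA_{N}(\xi)\bmod O_{\geq N+1}$. Substituting into the definition of $\Theta(c)$, we find that
\[
\Theta(c)\equiv\Delta_{A_{N}}(\ell)+\big(\Delta_{A_{N+1}}(\ell)+s\,\Xi(\ell)\big)\pmod{O_{\geq N+1}},
\]
where
\[
\Xi(\ell)=A_{N}(\xi)\,d(\ell+\ell(v)\xi)+\ell(v)\,\xi\,\Delta_{A_{N}}(\xi).
\]
The first term has degree $N-1$ (it is zero if $N=0$), and the term in brackets has degree $N$. Thus $\Theta(c)\equiv0$ implies that $\ell\in\Lambda$ and $(\Delta_{A_{N+1}}+s\Xi)(\ell)=0$.

By \eqref{eq:choice}, we have $\Xi(\ell)=A_{N}(\xi)\,d(\ell+\ell(v)\xi)$ for $\ell\in\Lambda$. The map $\ell\mapsto\ell+\ell(v)\xi$ is invertible, as its determinant is $1+\xi(v)=2$. Hence $\Xi$ is injective on $\Lambda$. If $\Lambda\neq0$, some maximal minor of the restriction of $\Delta_{A_{N+1}}+s\Xi$ to $\Lambda$ is therefore a non-zero polynomial in $s$ of degree at most $m$. Since $|k|>m$, we can choose $s$ so that this restriction is injective, and then $\psi$ has the required property.
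\end{proof}

\begin{thm}\label{thm:Witt}
Let $k$ be a field of characteristic $p\geq5$ with at least $p^{n_{1}+\dots+n_{m}}$ elements. For every $A\in W(m;\underline{n})$ there is a $Y\in W(m;\underline{n})$ such that $A$ lies in the image of $(\ad Y)^{j}$ for all $j\geq1$. In particular, all Engel maps are surjective on $W(m;\underline{n})$, and its bracket width is one.
\end{thm}

\begin{proof}
We may assume that $A\neq0$. Let $N$ be its order, and put $e=T-N$.

Suppose first that $e\leq2$, and take $Y=x_{1}\partial_{1}$. Each $x^{(a)}\partial_{i}$ is an eigenvector of $\ad Y$ with eigenvalue $a_{1}-\delta_{1i}$. If it occurs in $A$, then $a_{1}\geq\tau_{1}-2$, so the eigenvalue is one of $-1,-2,-3,-4$. These are non-zero in $k$, and the assertion follows.

Suppose now that $e\geq3$. Take $\psi$ as in Lemma~\ref{lem:nondegenerate}, and write $a_{i}=\alpha_{i}(A)$. For $\varphi=(\varphi_{1},\dots,\varphi_{m})\in(O_{\geq e})^{m}$, the tuple $\psi+\varphi$ is admissible, and the objects attached to it satisfy
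\[
\alpha_{i}'(A)=a_{i}+A(\varphi_{i}),\qquad J'=J\det(\delta_{il}+D_{l}\varphi_{i}).
\]
Here $a_{i}\in O_{\geq N}$, $A(\varphi_{i})\in O_{\geq N+e-1}$ and $D_{l}\varphi_{i}\in O_{\geq e-1}$. In the product $\alpha_{i}'(A)J'$, every term of degree at least two in $\varphi$ therefore lies in $O_{\geq N+2e-2}$. This space is zero, because $N+2e-2=T+e-2>T$. Hence
\[
\tint\alpha_{i}'(A)J'=\mu(a_{i})+\Gamma_{i}(\varphi),\qquad\text{where}\quad\Gamma_{i}(\varphi)=\mu\Big(A(\varphi_{i})+a_{i}\sum_{l}D_{l}\varphi_{l}\Big).
\]

We claim that the linear map $\Gamma=(\Gamma_{1},\dots,\Gamma_{m}):(O_{\geq e})^{m}\rightarrow k^{m}$ is surjective. By \eqref{eq:mu} and $A=\sum_{l}a_{l}D_{l}$, we have $\mu(A(\varphi_{i}))=-\mu(\varphi_{i}\rho)$ and $\mu(a_{i}D_{l}\varphi_{l})=-\mu(\varphi_{l}D_{l}a_{i})$. So, for $c\in k^{m}$,
\[
\sum_{i}c_{i}\Gamma_{i}(\varphi)=-\sum_{l}\mu\big(\varphi_{l}\,(c_{l}\rho+D_{l}(\alpha_{c}(A)))\big)=-\sum_{l}\mu\big(\varphi_{l}\,\Theta(c)(D_{l})\big).
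\]
If this vanishes for all $\varphi$, then each $J\,\Theta(c)(D_{l})$ is orthogonal to $O_{\geq e}$, and thus lies in $O_{\geq N+1}$. As $J$ is a unit and the $D_{l}$ form a basis of $W$, we get $\Theta(c)\equiv0\bmod O_{\geq N+1}$. By the choice of $\psi$, this forces $c=0$, and the claim is proved.

We can therefore choose $\varphi$ such that $\tint\alpha_{i}'(A)J'=0$ for $i=1,\dots,m$. Lemma~\ref{lem:Wcriterion}, applied to $\psi+\varphi$, now provides the required $Y$.
\end{proof}

\end{document}
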